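# Beth companions of quasivarieties of commutative monoids

Claude

*Autonomous unpublished manuscript*

**Abstract.** Carai, Kurtzhals and Moraschini proved that a variety of commutative monoids has a Beth companion exactly when it is inverse. We solve the same problem for all quasivarieties of commutative monoids. Continuum many have a Beth companion, and we list them and their companions explicitly. We also extend their theorem to a large class of noncommutative varieties, and classify the varieties of commutative semigroups with a Beth companion.

## 1. Introduction

A quasivariety $\mathsf K$ has the *strong epimorphism surjectivity property* (SES) if, whenever $X\le Y\in\mathsf K$ and $y\in Y\setminus X$, two homomorphisms from $Y$ to some member of $\mathsf K$ agree on $X$ and differ at $y$.

A primitive positive (pp) formula is *extendable* if it defines a partial operation on every member of $\mathsf K$, and every member embeds in one on which this operation is total. Fix a set $\mathcal F$ of extendable formulas. Call $E\in\mathsf K$ *total* if all the corresponding operations are total on $E$, and expand $E$ by them. Let $\mathsf M$ be the class of subalgebras of these expansions. It is a *Beth companion* of $\mathsf K$ if it has SES.

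Every member of $\mathsf K$ embeds in a total one, and Beth companions are unique up to a term equivalence fixing the original operations [2, Thms. 8.4 and 11.7].

### Previous results

The best previous classification I know is due to Carai, Kurtzhals and Moraschini [3, Thm. 6.1]. For a **variety of commutative monoids**,
$$\text{having a Beth companion}\iff\text{having SES}\iff\text{being inverse}.\tag{$*$}$$

In [2] they treated individual examples. Cancellative commutative monoids and torsion-free abelian groups have Beth companions. The varieties of all monoids and of all commutative semigroups do not.

Di Liberti and Reggio [5] study a categorical notion of companion, and note that its relation to the one above is unclear without amalgamation. For varieties of commutative semigroups, Higgins [6] determined when epimorphisms are onto, and Clarke [4] when amalgamation holds.

### New results

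Rings are commutative, and the zero ring is allowed. A ring $A$ is *solid* if $\mathbb Z\to A$ is a ring epimorphism. Equivalently, all additive maps between $A$-modules are linear. By Bousfield and Kan [1], the solid rings are:

- the rings $\mathbb Z/n$;
- the rings $\mathbb Z[\Sigma^{-1}]$, for a set $\Sigma$ of primes;
- the products $\mathbb Z[\Sigma^{-1}]\times\mathbb Z/n$, with all prime factors of $n$ in $\Sigma$;
- the cores (largest solid subrings) of $\mathbb Z[\Sigma^{-1}]\times\prod_{p\in\Sigma'}\mathbb Z/p^{e(p)}$, with $\Sigma'\subseteq\Sigma$ infinite.

Call a ring surjection $A\to C$ **admissible** if either $A$ is solid, or the map is the projection
$$A=A'\times_{\mathbb Z/d}\mathbb Z/c\longrightarrow \mathbb Z/c=C,$$
where $d\mid c$ are positive integers, $A'$ is a solid ring mapping onto $\mathbb Z/d$, and $c/d$ is a non-zero-divisor in $A'$. In both cases $C$ is solid.

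Write commutative monoids additively. Given admissible maps $A\to C\leftarrow B$, put
$$S=A\times_CB,\qquad I=\ker(S\to B),\qquad J=\ker(S\to A).$$
Let $\mathbb B=\{0,1\}$ be the Boolean semiring, and consider the subsemiring
$$R=(I\times\{0\})\cup(S\times\{1\})\subseteq S\times\mathbb B.$$
Let $\mathsf M(A,C,B)$ be the quasivariety of $R$-semimodules whose additively invertible elements are annihilated by $J\times\{1\}$. Let $\mathsf K(A,C,B)$ be the quasivariety of submonoids of its members. For a solid ring $A$, let $\mathsf K(A)$ be the quasivariety of submonoids of $A$-modules.

**Theorem A.** *A quasivariety of commutative monoids has a Beth companion if and only if it is one of the following.*

1. *$\mathsf K(A)$, with $A$ solid. The companion is the variety of $A$-modules.*
2. *$\mathsf K(A,C,B)$, with $A\to C\leftarrow B$ admissible. The companion is $\mathsf M(A,C,B)$.*

*The two families are disjoint, and the quasivariety determines the ring or the diagram up to isomorphism.*

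**Corollary.**

(a) *Continuum many quasivarieties of commutative monoids have a Beth companion. The locally finite ones are $\mathsf K(\mathbb Z/n)$ and $\mathsf K(\mathbb Z/a,\mathbb Z/c,\mathbb Z/b)$, for positive integers $n,a,b,c$ with $c\mid\gcd(a,b)$.*

(b) *A quasivariety of commutative monoids has SES exactly when, for some $n\ge1$, it is defined by $nx=0$, or by $(n+1)x=x$ and $(x+y=0\Rightarrow ax=0)$ with $a\mid n$.*

(c) *$\mathsf K(\mathbb Z/4,\mathbb Z/2,\mathbb Z/2)$ has a Beth companion, but no strong Beth companion in the sense of* [5].

The next theorem weakens commutativity. Let $P=\{1,e,a,0\}$ be the monoid with $e^2=e$, $ea=a$ and $ae=a^2=0$.

**Theorem B.** *Let $\mathsf K$ be a variety of monoids containing neither $P$ nor its opposite. If $\mathsf K$ has a Beth companion, then it satisfies $x^{n+1}=x$ for some $n\geq1$. In particular, $(*)$ holds for every variety of monoids with central idempotents and abelian subgroups.*

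There are continuum many varieties of the last kind [8], but only countably many commutative ones. I do not classify arbitrary noncommutative varieties.

**Theorem C.** *For a variety $\mathsf V$ of commutative semigroups, the following are equivalent:* (i) *$\mathsf V$ has a Beth companion;* (ii) *$\mathsf V$ has SES;* (iii) *$\mathsf V$ satisfies $xyz=(xyz)^{n+1}$ for some $n\ge1$.*

## 2. Two general facts

**Lemma 1.** *Let $\mathsf M$ be a Beth companion of a quasivariety $\mathsf K$ of semigroups or monoids.*

(a) *$\mathsf M$ is a quasivariety. Products of total algebras are total, and so are their homomorphic images lying in $\mathsf K$. Every $\mathsf K$-homomorphism between total algebras preserves all terms of $\mathsf M$.*

(b) *Some term $g$ of $\mathsf M$ satisfies $g(wx,x,xz)=wxz$.*

*Proof.* Part (a) holds because pp formulas are preserved by homomorphisms, products and ultraproducts.

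For (b) we use Isbell's shortest zigzag [7], as does [3]. In the free $\mathsf M$-algebra on $w,x,z$, let $X$ be generated by $wx,x,xz$. If homomorphisms $\alpha,\beta$ agree on $X$, then
$$\alpha(wxz)=\beta(wx)\alpha(z)=\beta(w)\alpha(xz)=\beta(wxz).$$
By SES, $wxz\in X$. ∎

Preservation of pp formulas also shows the following. If a member of $\mathsf M$ is an $\mathsf M$-homomorphic image of a total algebra, then it is total, and its given operations are the ones defined by $\mathcal F$.

## 3. Semimodules over two-level semirings

Sections 3–5 use additive notation. A commutative inverse monoid has a unique operation $x\mapsto -x$ with $x-x+x=x$ and $-x+x-x=-x$. Put $\varepsilon x=x-x$, and order idempotents by $e\le f\iff e+f=f$.

The monoid is the disjoint union of the groups $G_e=\{x:\varepsilon x=e\}$. They are linked by the *transitions* $G_e\to G_f$, $x\mapsto x+f$, for $e\le f$. The elements of $G_0$ are the *units*. We write $[X_0\to\dots\to X_k]$ for the inverse monoid with the indicated chain of groups and transitions. The elements of $X_i$ have *level* $i$, and $e_i$ is the zero of $X_i$.

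Call a commutative semiring $R$ *two-level* if its additive monoid is inverse and its only additive idempotents are $0$ and $\varepsilon=1-1\ne0$. Then
$$R=[R_0\xrightarrow{\ \delta\ }S],\qquad R_0=\{r:r\varepsilon=0\},\quad S=\{r:r\varepsilon=\varepsilon\},\quad\delta(r)=r+\varepsilon.$$
Here $S$ is a ring with zero $\varepsilon$, $R_0$ is an $S$-module, and $rr'=\delta(r)r'$ for $r,r'\in R_0$.

Writing out the semimodule axioms shows that an $R$-semimodule is the same as a commutative inverse monoid $X$ equipped with:

- $S$-module structures on the groups $G_e$ for which the transitions are linear;
- a biadditive map $R_0\times X\to G_0$ such that, for $r\in R_0$ and $s\in S$,
$$(sr)x=s(rx)=r(sx),\qquad rx+\varepsilon x=\delta(r)x.\tag{1}$$

Fix an ideal $J$ of $S$ with $JR_0=0$, and put $A=S/J$. Let $\mathcal V(R,J)$ be the quasivariety of $R$-semimodules whose units are annihilated by $J$. It contains $R$. It also contains $A$, on which $R_0$ acts through $\delta$.

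For an abelian group $X$, put $X^\vee=\operatorname{Hom}(X,\mathbb R/\mathbb Z)$. In analogy with the character module of a ring, dualize $R_0\to S\to A$ to get
$$T=[A^\vee\to S^\vee\to R_0^\vee].$$
Let $S$ act on each level in the usual way. For $r\in R_0$, define $rx\in A^\vee$ by $(rx)(a)=(x+e_2)(ar)$. Equations (1) follow by evaluation, using $\delta(r)r'=\delta(r')r$ at level 2. Thus $T\in\mathcal V(R,J)$.

**Lemma 2.** *Write $\mathcal V=\mathcal V(R,J)$.*

(a) *Every member of $\mathcal V$ embeds in a power of $T$.*

(b) *$T$ is a retract of each of its extensions in $\mathcal V$.*

(c) *$\mathcal V$ has SES.*

(d) *If a quasivariety $\mathsf M\subseteq\mathcal V$ has SES and contains $R$ and $A$, then $\mathsf M=\mathcal V$.*

*Proof.* Let $Y\in\mathcal V$, let $e\in Y$ be idempotent, and let $\chi\in G_e^\vee$. Define $h_{e,\chi}(y)\in T$ to be the character $r\mapsto\chi(ry+e)$ of

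- $A$, if $\varepsilon y=0$;
- $S$, if $0\ne\varepsilon y\le e$;
- $R_0$, if $\varepsilon y\not\le e$.

The level assigned to a sum is the maximum of the levels assigned to its summands. By (1), the image of $h_{e,\chi}(y)$ at any later level is given by the same formula. It follows that $h_{e,\chi}:Y\to T$ is additive and $R$-linear.

(a) Let $y\ne y'$. If $\varepsilon y=\varepsilon y'=e$, choose $\chi$ separating $y$ and $y'$. Otherwise we may assume $\varepsilon y'\not\le e=\varepsilon y$. Then $h_{e,0}$ sends $y,y'$ to different levels.

(b) If $T\le Y$, take $e=e_1$ and let $\chi$ extend the character $x\mapsto x(1)$ of $S^\vee$. Then $h_{e,\chi}$ is the identity on $T$.

(c) Let $X\le Y$, $y\in Y\setminus X$ and $e=\varepsilon y$. If $e\in X$, choose $\chi$ vanishing on $X\cap G_e$ but not at $y$. Then $h_{e,\chi}$ and $h_{e,0}$ agree on $X$ and differ at $y$.

If $e\notin X$, use the two homomorphisms $Y\to\{0,\varepsilon\}$ with zero sets
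$$\{z:\varepsilon z\le e\}\quad\text{and}\quad\{z:\varepsilon z\le f\le e\text{ for some idempotent }f\in X\}.$$

(d) By (a), it suffices to show that $T\in\mathsf M$. The chain $\mathbf 3=\{0<1<2\}$ is a subsemimodule of $\{0,\varepsilon\}^2$. So $\mathsf M$ contains $F_0=A\times\mathbf 3$ and the following subsemimodules of $R\times\mathbf 3$:
$$F_1=(R_0\times\{0\})\cup(S\times\{1,2\}),\qquad F_2=(R_0\times\{0,1\})\cup(S\times\{2\}).$$
Each has three levels, given by the second coordinate. If $x\in T$ has level $i$, then $(r,j)\mapsto rx+e_j$ is a level-preserving homomorphism $F_i\to T$ whose image contains $x$.

Take one such $F_i$ for each $x$, and let $F$ be their levelwise direct sum. It embeds in their product, so $F\in\mathsf M$. Adding the maps gives a level-preserving surjection $\pi:F\to T$. Let $X=\pi^{-1}\{e_0,e_1,e_2\}$, a subsemimodule containing all idempotents of $F$.

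For $y\in F\setminus X$, choose homomorphisms $\alpha,\beta$ into a member of $\mathsf M$ that agree on $X$ and differ at $y$. The pointwise difference $\alpha-\beta$ is a homomorphism. It sends $X$ to idempotents. It sends $y$ to a non-idempotent, because $\alpha(\varepsilon y)=\beta(\varepsilon y)$.

If $\pi(z)=\pi(z')$, then $z,z'$ have the same level and $z-z'\in X$. Hence $\alpha-\beta$ factors through $\pi$. The resulting maps, together with the level map $T\to\mathbf 3$, separate the points of $T$. So $T\in\mathsf M$. ∎

## 4. Recognizing admissible maps

Solidity can be tested after localizing at each prime $p$. By the Bousfield–Kan list, a ring $A$ is therefore solid exactly when every $A_{(p)}=A\otimes\mathbb Z_{(p)}$ is one of
$$\mathbb Z_{(p)},\qquad\mathbb Z/p^k,\qquad\mathbb Q\times\mathbb Z/p^k\qquad(k\ge0).\tag{2}$$

For abelian groups, write $X\perp Y$ if $\operatorname{Hom}(X^\vee,Y^\vee)=0$, or equivalently $X^\vee\otimes Y=0$. This relation passes to subgroups of $X$. The duals of $\mathbb Z$, $\mathbb Z/p$ and the Prüfer group $\mathbb Z(p^\infty)$ are $\mathbb R/\mathbb Z$, $\mathbb Z/p$ and the $p$-adic integers. So $X\perp Y$ implies:

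- (α) if $X$ is not torsion, then $Y$ is torsion;
- (β) if $X$ has nonzero $p$-torsion, then $Y$ is $p$-divisible;
- (γ) if $X$ contains $\mathbb Z(p^\infty)$, then $Y$ has no $p$-torsion.

For a ring $A$, let $\bar A$ be the additive group $A/\mathbb Z1$. The subgroup $\bar A^\vee\subseteq A^\vee$ consists of the characters vanishing at $1$, so it contains no nonzero submodule. Hence, for a module $X$ over a ring mapping onto $A$,
$$\text{if all additive maps }X^\vee\to A^\vee\text{ are linear, then }X\perp\bar A.\tag{3}$$

**Lemma 3.** *Let $A\to C$ be a ring surjection with kernel $\mathfrak a$. Suppose that $\mathfrak a\perp\bar A$, and that either $A\perp\bar C$ or $C$ is solid. Then $A\to C$ is admissible.*

*Proof.* Under either alternative:

- (i) $\bar C$ is torsion;
- (ii) if $A$ has nonzero $p$-torsion, then $\bar C$ is $p$-divisible;
- (iii) every Prüfer subgroup of $A$ lies in $\mathfrak a$.

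Indeed, if $C$ is solid, then (2) shows that $\bar C$ is torsion and divisible and that $C$ has no Prüfer subgroup. If $A\perp\bar C$, use (α)–(γ). For (iii), note that the image in $C$ of a Prüfer subgroup then lies in the cyclic group $\mathbb Z1$, so it is zero.

The group $\bar A$ is torsion: use (i) if $\mathfrak a$ is torsion, and (α) otherwise. Also, $A$ has no Prüfer subgroup, since by (iii) and (γ) such a subgroup would lie in $\mathbb Z1$.

Let $t_p$ be the $p$-primary torsion ideal of $A$. Since $\bar A$ is torsion, $A_{(p)}/t_p$ is $0$, $\mathbb Z_{(p)}$ or $\mathbb Q$. Thus $A_{(p)}$ is solid if $t_p=0$.

It is also solid if $t_p\ne0$ and $\bar A$ is $p$-divisible. In that case $|A/pA|\le p$, and $t_p/pt_p$ embeds in $A/pA$ by purity. The reduced group $t_p$ is therefore cyclic, say of order $p^k$, and $A_{(p)}/t_p$ is $p$-divisible. So $A_{(p)}=t_p\times p^kA_{(p)}$ appears in (2).

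Let $\Pi$ be the set of primes for which $A_{(p)}$ is not solid. If $\Pi$ is empty, we are done. Let $p\in\Pi$. Then $t_p\neq0$ and $\bar A$ is not $p$-divisible. By (β), $\mathfrak a$ has no $p$-torsion. By (ii), $\bar C$ is $p$-divisible, so $\mathfrak a_{(p)}\ne0$.

Thus $\mathfrak a$ has an element of infinite order. As $\bar A$ is torsion, $C$ has positive characteristic $c$. For $q\in\Pi$, the bounded group $\bar C$ is $q$-divisible, so $\bar C_{(q)}=0$. For $q\notin\Pi$, the same conclusion follows from (2). Hence $C=\mathbb Z/c$.

The ideal $t=\bigoplus_{p\in\Pi}t_p$ meets $\mathfrak a$ trivially, so it has finite order $m\mid c$. The ring $A'=A/t$ is solid by (2), and $m$ is a non-zero-divisor in it. Finally, $t\cap\mathfrak a=0$ gives $A=A'\times_{\mathbb Z/d}\mathbb Z/c$ with $d=c/m$. ∎

## 5. Proof of Theorem A

### Necessity

Let $\mathsf M$ be a Beth companion of a quasivariety $\mathsf K$ of commutative monoids. Then $\mathsf K$ is the class of submonoids of members of $\mathsf M$, so it suffices to identify $\mathsf M$.

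**Step 1: terms are linear.** This is an Eckmann–Hilton argument. For a total $E$, addition $E^2\to E$ and the zero map $E\to E$ are monoid homomorphisms. By Lemma 1(a) they preserve all terms. Hence every term has the form $\sum_i r_i(x_i)$, with each $r_i$ a unary term.

Unary terms are therefore monoid endomorphisms of total algebras, so they commute, again by Lemma 1(a). Modulo the identities of $\mathsf M$, they form a commutative semiring $R$. We may regard $\mathsf M$ as a quasivariety of $R$-semimodules. It contains $R$, its free algebra on one generator.

Write the term of Lemma 1(b) as $r_1x_1+r_2x_2+r_3x_3$. Then
$$r_1(w+x)+r_2x+r_3(x+z)=w+x+z.$$
Setting two variables at a time to zero gives $r_1=r_3=1$ and $x+r_2x+x=x$. So all members of $\mathsf M$, including $R$, are inverse monoids. Put $\varepsilon=1-1\in R$.

**Step 2: the case $\varepsilon=0$.** Now $R$ is a ring, and $\mathsf M$ contains all free modules. For $X\le Y\in\mathsf M$, the differences of the pairs of maps supplied by SES embed $Y/X$ in a product of members of $\mathsf M$. So $\mathsf M$ contains all $R$-modules.

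The injective module $R^\vee$ is a retract of a total algebra, so it is total. Its additive endomorphisms are therefore linear, and (3) gives $R\perp\bar R$. Lemma 3, applied to the identity map of $R$, shows that $R$ is solid.

From now on assume $\varepsilon\ne0$.

**Step 3: $\mathsf M=\mathcal V(R,J)$.** Embed $R$ in a total algebra $E$. The semilattice $\mathbf 2\cong\{0,\varepsilon\}$ lies in $\mathsf K$ and is a quotient of $E$, so it is total. Each $r\in R$ acts on $\mathbf 2$ as zero or as the identity. The monoid homomorphisms $E\to\mathbf 2$ are linear and separate idempotents, so $r\varepsilon\in\{0,\varepsilon\}$. Thus $R=[R_0\to S]$ is two-level.

Let $J$ be the ideal of elements of $S$ that annihilate the units of every member of $\mathsf M$. Then $JR_0=0$. Unit groups are subsemimodules, and $A=S/J$ embeds in a product of them, so $A\in\mathsf M$. By Lemma 2(d), $\mathsf M=\mathcal V(R,J)$.

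By Lemma 2(b), $T$ is total. So is its retract
$$T_0=[U\xrightarrow{\ \varphi\ }V],\qquad U=A^\vee,\quad V=R_0^\vee,$$
obtained by pushing level 1 to level 2. Consequently, **all monoid endomorphisms of $T$ and of $T_0$ are $R$-linear.** In particular, additive endomorphisms $\alpha$ of $U$ and $\beta$ of $V$ with $\beta\varphi=\varphi\alpha$ satisfy
$$\alpha(rv)=r(\beta v)\qquad(r\in R_0,\ v\in V).\tag{4}$$

**Step 4: $R_0\to A$ is injective.** Let $L$ be its kernel, so that $V/\varphi U=L^\vee$. If $\beta$ vanishes on $\varphi U$, then (4) with $\alpha=0$ gives $r(\beta v)=0$ for all $r,v$. Evaluating at $1$ gives $\beta=0$. Thus $L\perp R_0$.

Since $L\subseteq R_0$, (α) shows that $L$ is torsion. Suppose it has nonzero $p$-torsion. By (β), $R_0$ is $p$-divisible, so it contains a subgroup $\Delta\cong\mathbb Z(p^\infty)$. Choose a character $v\in V$ that is injective on $\Delta$. Since $(rv)(1)=v(r)$, the subgroup $\Delta v\subseteq U$ is also isomorphic to $\mathbb Z(p^\infty)$.

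For any additive $h:V\to\Delta v$, apply (4) to the pair $(h\varphi,\varphi h)$. For $r\in\Delta$ we get
$$h\varphi(rv)=r(\varphi hv)=0,$$
because the divisible group $\Delta$ annihilates the torsion element $\varphi hv$. Such maps $h$ separate the $p$-primary torsion elements of $V$. Hence $\varphi(\Delta v)=0$.

Now let $\alpha:U\to\Delta v$ be an additive retraction, and let $\beta=0$. Equation (4) gives $\Delta v=0$, a contradiction. So $L=0$.

**Step 5: admissibility.** By Step 4, $\delta$ identifies $R_0$ with an ideal $I$ of $S$, and $I\cap J=0$. Put $B=S/I$ and $C=S/(I+J)$. Then $S=A\times_CB$, and $R$ is the semiring described in Section 1. The kernels of $A\to C$ and $B\to C$ are isomorphic to $I$ and $J$ respectively.

Inside $D=S^\vee$, put $U=A^\vee$, $N=B^\vee$ and $W=C^\vee$. Then
$$D=U+N,\quad W=U\cap N,\quad T=[U\to D\to D/N],\quad T_0=[U\to U/W].\tag{5}$$

Every additive endomorphism of $U$ preserving $W$ induces an endomorphism of $T_0$, so it is linear. Hence all additive maps $I^\vee=U/W\to U$ and $U\to W$ are linear. By (3), $I\perp\bar A$ and $A\perp\bar C$. By Lemma 3, $A\to C$ is admissible. In particular, $C$ is solid.

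Every additive map $J^\vee=D/U\to N$ induces an endomorphism of $T$ that is the zero map on the groups at levels 0 and 2. So it is linear, and $J\perp\bar B$. By Lemma 3, $B\to C$ is admissible.

### Sufficiency

We use a standard compactness argument for ring epimorphisms. Let $\Lambda$ be solid and $\lambda\in\Lambda$. A solution in a $\Lambda$-module of the equations
$$z_\mu+z_\nu=z_{\mu+\nu}\qquad(\mu,\nu\in\Lambda)$$
is an additive map from $\Lambda$. It is therefore linear and satisfies $z_\lambda=\lambda z_1$. By compactness, finitely many of the equations already imply this in all $\Lambda$-modules.

Add $z_1=x$ and $z_\lambda=y$ to these finitely many equations, and quantify the $z_\mu$ existentially. Since $z_\mu=\mu x$ is always a solution, we obtain:

> (†) Multiplication by $\lambda$ is defined in all $\Lambda$-modules by one pp formula using only $+$.

For solid $A$, these formulas are extendable in $\mathsf K(A)$, and the total algebras are exactly the $A$-modules. Modules have SES. This proves case 1.

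Now let $A\to C\leftarrow B$ be admissible. Then $\mathsf M(A,C,B)=\mathcal V(R,J)$, and (5) holds. We claim that each $r\in R$ acts on $T$ by an operation that is pp-definable in the monoid language.

Write $A[m]=\{a:ma=0\}$. There is $m\ge1$ such that $A/A[m]$ is solid and $A[m]\cap\ker(A\to C)=0$: take $m=1$ or $m=c/d$ in the two cases of admissibility. The annihilator of $A[m]$ in $U$ is $mU$, so duality gives $U=mU+W$. Likewise $N=m'N+W$, with $B/B[m']$ solid.

Call $x\in T$ *null* if $x+z=z$ for some $z$. Let $N_e$ be the group of null elements of $G_e$. At the three levels it is $W$, $N$ and $0$. By (5), every $x\in T$ can be written as
$$x=u+w+n,\qquad u\in mU,\quad w\in W,\quad n\in m'N_{\varepsilon x}.\tag{6}$$

These membership conditions are pp-definable. Indeed, being a unit and being null are pp conditions, and $e=\varepsilon x$ is equivalent to
$$e+e=e\ \wedge\ x+e=x\ \wedge\ \exists z\,(x+z=e).$$

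The three groups in (6) are modules over the solid rings $A/A[m]$, $C$ and $B/B[m']$. Relativizing (†) to them defines the action of each $s\in S$ on each of them. For any decomposition (6),
$$sx=su+sw+sn\quad(s\in S),\qquad rx=\delta(r)u\quad(r\in R_0).$$
The second equation holds because an additive map into a group kills null elements. Quantifying over decompositions proves the claim.

By Lemma 2(a), $\mathsf K(A,C,B)$ consists of the monoids embeddable in powers of $T$. Our formulas define the scalar operations on these powers, so they are extendable. A total submonoid of such a power is closed under the scalars. Hence the class of subalgebras of total algebras is exactly $\mathcal V(R,J)$, which has SES by Lemma 2(c).

Finally, the companion determines $R$ as its semiring of unary terms, and $J$ as the annihilator of all units. These determine the ring or the diagram. The two families are distinguished by whether $\varepsilon=0$. Uniqueness of Beth companions completes the proof. ∎

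### Proof of the Corollary

(a) There are continuum many non-isomorphic subrings of $\mathbb Q$, and at most continuum many quasivarieties. Local finiteness means that $1\in R$ generates a finite additive monoid, that is, that the rings involved have positive characteristic. In positive characteristic, the definition of admissibility gives only rings $\mathbb Z/n$.

(b) $\mathsf K$ has SES exactly when it is its own companion, that is, when $1$ generates $R$ as an additive monoid. In case 1 this means $A=\mathbb Z/n$. In case 2 it means $I=0$ and $S=\mathbb Z/n$, so $J=aS$ for some $a\mid n$.

(c) A strong Beth companion in the sense of [5] is in particular a full, replete, mono-reflective subcategory $\mathcal D$ in which all monomorphisms are regular. Suppose one exists.

Here $T=[\mathbb Z/4=\mathbb Z/4\to\mathbb Z/2]$. Let $x$ be the non-idempotent at level 2, and let $r$ be the nonzero element of $R_0$. Then $rx$ lies outside the submonoid $X=\{0,x,2x\}$.

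The reflection $X\to X^*$ is monic and, as in every mono-reflection, epic. Embed $X^*$ in a total algebra. There, SES of the companion gives $X^*\subseteq Rx=X\cup\{rx\}$. If $X^*\ne X$, sending $rx$ to $0$ retracts $X^*$ onto $X$, which is impossible for an epimorphic extension.

So $X\in\mathcal D$, and $X\to T\to T^*$ is an equalizer of monoid homomorphisms, where $T^*$ is the reflection of $T$. But by Lemma 1(a), homomorphisms from $T$ to a member of $\mathsf K$ that agree at $x$ also agree at $rx$. This is a contradiction. ∎

## 6. Proof of Theorem B

We return to multiplicative notation. Suppose that $\mathsf K$ has a Beth companion but satisfies no identity $x^{n+1}=x$. Its free monoid on one generator then maps onto $N_3=\{1,a,a^2\}$, where $a^3=a^2$. So $N_3\in\mathsf K$.

**Two identities.** Take an identity of $\mathsf K$ and an assignment in $P$ violating it. Because the identity holds in $N_3$, its sides have the same variables, and the same variables occurring exactly once. So no variable is assigned $0$.

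Delete the variables assigned $1$. Rename those assigned $e$ as $x$, and those assigned $a$ as $y$. For the values to differ, $y$ must occur exactly once on each side, and be last on exactly one side. Together with the dual argument, this gives identities of $\mathsf K$ of the forms
$$x^iy=x^jyx^k\quad(k\ge1),\qquad\qquad yx^{i'}=x^{k'}yx^{j'}\quad(k'\ge1).\tag{7}$$

**Stabilizers.** Embed $N_3$ in a total algebra $E$. Put
$$\mathcal J=\{b:EbE=EaE\},\qquad \Sigma=\{s: a\in EsEaE\cup EaEsE\}.$$
We claim that, for $b\in\mathcal J$,
$$sb\in\mathcal J\iff s\in\Sigma\iff bs\in\mathcal J.\tag{8}$$

Clearly $sb\in\mathcal J$ or $bs\in\mathcal J$ implies $s\in\Sigma$. Conversely, let $s\in\Sigma$. By symmetry, assume $a=paq$ with $p=p'sp''$. Then $a=p^laq^l$ for every $l$. So, for $t$ equal to either $p''p's$ or $sp''p'$, we can write $b=\alpha t^i\beta b\gamma$ with $\alpha,\beta,\gamma\in E$.

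Apply the first identity in (7) with $x=t$. Taking $y=\beta$ gives $b\in EtbE$, and taking $y=\beta b$ gives $b\in EbtE$. The two choices of $t$ give $b\in EsbE$ and $b\in EbsE$. This proves (8).

It follows that $st\in\Sigma$ exactly when $s,t\in\Sigma$.

Next, $a^2\notin\mathcal J$. Otherwise $a=pfq$ for some $p,q$, where $f=a^2$ is idempotent. The second identity in (7) gives $pf\in fE$. Then $a=fa=a^2$, which is false. So $a\notin\Sigma$ by (8), and hence $\Sigma\cap EaE=\varnothing$.

**A congruence not preserved by $g$.** In $E^2$, consider
$$Y=(\mathcal J\times\Sigma)\cup(\Sigma\times\mathcal J)\ \subseteq\ Z=(EaE\times E)\cup(E\times EaE).$$
Both $Z$ and $Z\setminus Y$ are ideals. By (8), multiplication on either side by $(s,t)$ sends $Y$ into $Y$ if $s,t\in\Sigma$, and into $Z\setminus Y$ otherwise. So $Y$, $Z\setminus Y$ and the remaining singletons are the classes of a monoid congruence.

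Since $\mathsf K$ is a variety, the quotient is total, and the congruence is compatible with the term $g$ of Lemma 1. The elements $u=(a,1)$ and $v=(1,a)$ both lie in $Y$. Now $g(u,u,u)=u\in Y$. But $g(u,v,u)$ has first coordinate $g(a,1,a)=a^2$, so it is not in $Y$. This contradiction proves the first assertion.

A variety with central idempotents contains neither $P$ nor its opposite. If it has a Beth companion, its members are thus unions of groups with central idempotents, so they are inverse. Conversely, an inverse monoid with central idempotents and abelian subgroups is commutative, and [3] applies. ∎

## 7. Proof of Theorem C

The implication (ii)⇒(i) is immediate.

### (iii)⇒(ii)

Let $X\le Y\in\mathsf V$ and $y\in Y\setminus X$. The ideal $H=Y^3$ is a union of groups, and $\rho(x)=x^{2n+1}$ retracts $Y$ onto $H$.

Suppose $y\in H$. Since $\rho(X)\subseteq X$, it suffices to separate $y$ from $\rho(X)$ in $H$. If $H$ is a group, use the quotient map to $H/\rho(X)$ and the trivial map.

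Otherwise $\mathsf V$ contains a two-element semilattice, so each of its identities has the same variables on both sides. Such an identity holds in a commutative union of groups whenever it holds in the subgroups. So the monoid $H^1$ obtained by adjoining an identity lies in $\mathsf V$. The monoid variety it generates is inverse, and has SES by [3]. This gives the required maps.

Suppose $y\notin H$. Passing to the Rees quotient $Y/H$, we may assume $Y^3=0$. Let $Y'$ be a copy of $Y$ with $Y\cap Y'=X$. On $Y\cup Y'$, declare products of an element of $Y\setminus X$ and an element of $Y'\setminus X$ to be zero. All triple products vanish, so this is a commutative semigroup.

Modulo commutativity and $xyz=0$, each nontrivial identity is equivalent to $x=0$, $xy=0$ or $x^2=0$. Each of these passes from $Y$ to $Y\cup Y'$. So $Y\cup Y'\in\mathsf V$, and the two embeddings of $Y$ agree exactly on $X$.

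### (i)⇒(iii)

Let $Q_k$ be the commutative semigroup consisting of $0$ and the nonempty square-free monomials in $k$ letters, with all other monomials equal to $0$. Let $g$ be as in Lemma 1. Since multiplication is a homomorphism, $g(\bar x)g(\bar y)=g(\bar x\bar y)$ in total algebras.

**Step 1: $Q_7\notin\mathsf V$.** Otherwise embed $Q_7$, with letters $w,w',x,a,b,z,z'$, in a total algebra. We have
$$(wxa,\ a,\ axz)\,(w'b,\ xb,\ bz')=(ww'\cdot xab,\ xab,\ xab\cdot zz').$$
Applying $g$ shows that the product $m$ of all seven letters is a multiple of $wx^2az$. The latter is the zero $o$ of $Q_7$, which is idempotent. So $m=om=o$, a contradiction.

As $Q_7$ is a quotient of a subsemigroup of the direct power $N_3^7$, it follows also that $N_3\notin\mathsf V$.

**Step 2: a nilpotent total algebra.** Let $k\le6$ be largest with $Q_k\in\mathsf V$. Some identity $u=v$ of $\mathsf V$ fails in $Q_{k+1}$. One side, say $u$, takes a nonzero value there, so it is a product of at most $k+1$ distinct variables. The commutative word $v$ is different from $u$. Hence $\mathsf V$ satisfies $x^{2n}=x^n$ for some $n\geq1$.

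Every nil member of $\mathsf V$ satisfies $u=0$. If $u$ and $v$ have different variables, this follows by setting one variable to zero. Otherwise $v=uv'$, and we iterate.

For $Y\in\mathsf V$, put $H(Y)=\{x:x^{n+1}=x\}$. If $x=ex$ with $e$ idempotent, then $x\in H(Y)$, since otherwise $\{e,x,x^2,\dots\}$ maps onto $N_3$. Thus $H(Y)$ is an ideal. The quotient $Y/H(Y)$ is nil, so $Y^{k+1}\subseteq H(Y)$. If $k\le2$, this is (iii).

Suppose $k\ge3$, and take a total $Y\supseteq Q_k$. The product of all $k$ letters is not in $H(Y)$. So the product of three of them is not in $Y^4\cup H(Y)$. Factoring out this ideal gives a total algebra $E$ with elements $w,x,z$ such that
$$E^4=0,\qquad x^2=0,\qquad wxz\ne0.$$

**Step 3: a contradiction.** In $D=E\times E$, put
$$a_1=(wx,wx),\quad a_2=(x,0),\quad a_3=(xz,xz),\quad y=g(a_1,a_2,a_3).$$
All products in $X=\{a_1,a_2,a_3,0\}$ are zero. The first coordinate of $y$ is $wxz$, so $y\notin X$. With powers denoting sets of products, we also have
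$$a_2\notin D^2,\qquad a_1,a_3\in D^2\setminus(D^3\cup a_2D).\tag{9}$$

Let $D'$ be a copy of $D$ with $D\cap D'=X$. On commutative words in the alphabet $D\cup D'$, allow these moves:

1. replace a subword over $D$ by a word over $D$ with the same value;
2. do the same over $D'$;
3. replace $\alpha$ by $\beta$ if $\alpha=\beta$ is an identity of $E$, reading letters as variables.

The quotient by these moves lies in $\mathsf V$. The two natural homomorphisms from $D$ to it agree on $X$. Embedding the quotient in a total algebra shows that they agree at $y$. So a sequence of moves leads from the letter $y$ to its copy $y'$.

Let $\mathcal L$ consist of the words over $D$ with value $y$, together with the *mixed* words
$$c\,b_1'b_2',\qquad c,b_1,b_2\in D,\quad b_1b_2=a_i,\quad ca_i=y,\quad i\in\{1,3\}.$$
It contains $y$ but not $y'$. We show that it is closed under the moves, which is the desired contradiction.

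Take a word over $D$ with value $y$. Move 1 preserves this property. So does move 3: the word has a nonzero value, so an identity cannot introduce a new letter.

For move 2, the subword lies over $X$ and has nonzero value, so it is a single letter $a_i$. By (9), $a_2$ cannot be rewritten. If $i\in\{1,3\}$, the whole word is $ca_i$, because $D^4=0$ and $y\notin X$. By (9), the replacement has length at most two, so the result lies in $\mathcal L$.

Now take a mixed word $\alpha=c\,b_1'b_2'$. Since $cb_1b_2\ne0$, none of $c,b_1,b_2$ is in $D^2$. None is in $X$ either, by (9) and $ca_i\neq0$. So move 1 changes nothing, and move 2 stays in $\mathcal L$.

Finally, suppose that $\alpha=\beta$ is an identity of $E$. Since $\alpha$ is not identically zero, $\beta$ has the same letters and length at most three. If $b_1\ne b_2$, then $\beta=\alpha$.

If $b_1=b_2=b$, the only other possibilities are the identities $\xi\eta^2=\xi\eta$ and $\xi\eta^2=\xi^2\eta$. The first implies $\xi\eta^2=\xi\eta^3=0$, which is false. The second fails in $D$: take $\eta=b$, and take $\xi=(z,z)$ if $i=1$ and $\xi=(w,w)$ if $i=3$. Then $\xi\eta^2=(wxz,wxz)\neq0$, while $\xi^2=0$ because $w$ and $z$ are letters of $Q_k$. So move 3 fixes $\alpha$.

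Thus $\mathcal L$ is closed under all moves. Hence $k\le2$, and (iii) holds. ∎
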